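\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\RH}{\mathrm{RH}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}

\title[Zeta zeros and Weil positivity]{Zeta zeros and Weil positivity\\
{\small The semilocal form for the primes below 400}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26, 30D15, 47A07}

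\begin{document}

\begin{abstract}
We prove that the Weil quadratic form is positive definite on functions
supported in $[1/20,20]$. This is semilocal Weil positivity for the
archimedean place together with the $78$ primes below $400$. The largest case
we know of in the literature involves the primes $2$ and $3$. The result comes
from a finite version of Weil's criterion: positivity with the primes up to
$n$ follows from the Riemann Hypothesis up to the height
$\exp((1+o(1))\sqrt n)$, with explicit constants and an explicit lower bound
for the spectrum. Conversely, we show that positivity with the primes up to
$n$ forces the zeros of height below $2\pi\tau n$, $\tau<1$, to be within
$\exp(-cn/\log n)$ of the critical line, and those of height below $n^2/5$ to
be within $o(1)$ of it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weil's criterion \cite{We} cuts the Riemann Hypothesis (RH) into a sequence of
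statements, each of which sees only finitely many primes. For $\lambda>1$ let
$QW_\lambda$ be the restriction of the Weil quadratic form to
$L^2([\lambda^{-1},\lambda],d^*u)$. It depends only on the archimedean place
and on the primes $p\le n:=\lambda^2$. Following Connes, Consani and Moscovici
\cite{CCM24} we denote by $P(n)$ the assertion $QW_\lambda\ge0$. Then RH holds
if and only if $P(n)$ holds for every $n$, and the semilocal framework of
\cite{C99,CCM24} was built with the aim of proving these assertions.

Very few of them are known. Yoshida \cite{Yo} proved $P(2)$, in which no prime
intervenes (see also Bombieri \cite{Bo}). Connes and Consani \cite{CC21}
explained this archimedean positivity by means of the Sonin space. The largest
case we have found in the literature is the certified computation of Zhu
\cite{Zh}, which gives $P(n)$ for $n=e^{1.6}=4.95\ldots$ There are two
obstacles. In the infrared, the lowest eigenvalue of $QW_\lambda$ is minuscule
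\cite{CC23}: it is at most $e^{-4\pi n}$ times a power of $n$ \cite{CK}, and is
computed in \cite{ACL} to be about $10^{-1618}$ for $n=300$. In the
ultraviolet, the archimedean term dominates the primes only at frequencies
which are exponentially large in $\lambda$. For this reason Zhu estimates that
certificates of his type cannot go beyond $n\approx25$.

Our first result is unconditional.

\begin{theorem1}[Corollary \ref{cor400}]
The property $P(n)$ holds for all $n\le400$. More precisely, for every
$f\in L^2([1/20,20],d^*u)$ one has
\[
QW(f)\ge e^{-8\cdot10^8}\|f\|^2,\qquad
6\,QW(f)\ge\sum_{|\gamma|\le10^{12}}|\widehat f(\gamma)|^2,
\]
where $\frac12+i\gamma$ runs through the non-trivial zeros of zeta.
\end{theorem1}

This covers the whole range $n\le300$ of the experiments of \cite{CCM25,ACL},
and shows that the Galerkin matrices used there are positive definite in every
size. The only large computation on which the proof depends is the rigorous
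verification of RH up to the height $3\cdot10^{12}$ by Platt and Trudgian
\cite{PT}. It enters through the following finite form of Weil's criterion.

\begin{theorem2}[Theorem \ref{main}]
Let $\lambda\ge20$. There is an explicit height
$T_\lambda\le7\lambda^2e^{1.039\lambda}$, with $\log T_\lambda\sim\lambda$ as
$\lambda\to\infty$, such that if all zeros of zeta of height at most
$T_\lambda$ are on the critical line, then
\[
QW_\lambda(f)\ge\exp\big(-27\lambda^5\log^2\lambda\big)\,\|f\|^2
\qquad\forall f\in L^2([\lambda^{-1},\lambda],d^*u).
\]
\end{theorem2}

No hypothesis is made on the multiplicity or the spacing of the zeros. A
partial verification of RH has been used before to estimate the counting
function of primes \cite{Bu}, and to obtain finite ranges of other criteria,
such as the hyperbolicity of Jensen polynomials \cite{GO}. The difficulty in
the case of Weil's criterion is that the zeros above $T_\lambda$ cannot be
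treated as an error term, since a test function may be concentrated at any
frequency. Nor can they be cut off sharply, since this would destroy the
compact support.

Our approach is to use the explicit formula on the side of the zeros in the
infrared, and on the side of the primes in the ultraviolet. In
Section~\ref{secprimes} we treat the contribution of the primes as an operator
and show that its norm is asymptotic to $\lambda$. The pointwise bound for its
symbol, used in \cite{Zh}, is asymptotic to $4\lambda$. This norm fixes the
height $T_\lambda$.

Section~\ref{secsampling} contains the infrared estimate. We show that the
zeros below $T_\lambda$ control the Fourier transform of a test function up to
a factor $\exp(O(\lambda^5\log^2\lambda))$. That a separated set of density
above the Nyquist rate is a set of sampling is Beurling's theorem, which is
used in \cite{Zh} to obtain a non-effective lower bound for $QW_\lambda$ under
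the full RH. We need an effective finite version. We produce the separated
zeros by a local and explicit form of Montgomery's pair correlation argument
\cite{Mo}. In Section~\ref{secmain} we glue the two regimes by a band-limited
cutoff, whose leakage is smaller than the infrared lower bound.

Section~\ref{secconverse} is devoted to the converse question: what does a
single $P(n)$ say about the zeros?

\begin{theorem3}[Propositions \ref{conv1}, \ref{conv2} and \ref{conv3}]
Let $0<\tau<1$ and $0<\varepsilon<\frac12$. There are $c>0$ and $n_0$,
depending only on $\tau$ and $\varepsilon$, such that if $P(n)$ holds for some
$n\ge n_0$, then every zero $\frac12+\delta+it$ of zeta with $\delta,t>0$ has
the following properties.
\begin{enumerate}
\item[(i)] If $t\le2\pi\tau n$, then $\delta\le\exp(-cn/\log n)$.
\item[(ii)] If $t\le n^2/5$, then $\delta<\varepsilon$.
\item[(iii)] If $\delta\ge\varepsilon$, and $\frac12\pm\delta+it$ are the only
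zeros off the critical line whose ordinate is within $\sqrt n$ of $t$, then
$t\ge\exp(cn^\delta)$.
\end{enumerate}
\end{theorem3}

Part (iii) shows that $P(n)$ really does constrain zeros at heights which are
exponential in a power of $n$. In particular, our method does not give $P(n)$
for all $n$. Nor does it supply the explanation of positivity by semilocal
Sonin spaces which is sought in \cite{CCM24}.

\section{The Weil form and the operator of the primes}\label{secprimes}

\subsection{Notation}
We put $a:=\log\lambda$ and identify $L^2([\lambda^{-1},\lambda],d^*u)$ with
$L^2([-a,a])\subset L^2(\R)$ by $u=e^x$. We let
$\widehat f(z):=\int f(x)e^{izx}dx$ and $f^*(x):=\overline{f(-x)}$. For
$f\in L^2([-a,a])$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{pw}
|\widehat f(z)|\le\sqrt{2a}\,e^{a|\Im z|}\|f\|\quad(z\in\C),\qquad
|\widehat f(z)|^2\le\lambda\|f\|^2\quad(|\Im z|\le\tfrac12).
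\end{equation}

Let $Z$ be the set, with multiplicities, of the $\gamma\in\C$ such that
$\frac12+i\gamma$ is a non-trivial zero of zeta. It lies in the strip
$|\Im\gamma|<\frac12$ and is invariant under $\gamma\mapsto-\gamma$ and
$\gamma\mapsto\bar\gamma$. Sums over $\gamma$ run over $Z$. We write $\RH(T)$
for the assertion that every $\gamma\in Z$ with $|\Re\gamma|\le T$ is real. We
let
\[
\Omega(t):=\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\log\pi,
\qquad \ell(t):=\log\frac t{2\pi}.
\]
Let $h$ be continuous with compact support, and such that
$\widehat h(z)=O((1+|z|)^{-2})$ for $|\Im z|\le\frac12$. The explicit formula
\cite{We,Bo} reads
\begin{equation}\label{explicit}
W(h):=\sum_\gamma\widehat h(\gamma)=\widehat h(\tfrac i2)+\widehat h(-\tfrac i2)
+\frac1{2\pi}\int\widehat h\,\Omega\,dt
-\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\big(h(\log m)+h(-\log m)\big).
\end{equation}
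The Weil form is $QW(f):=W(f*f^*)$. For $f$ piecewise $C^1$ and supported in
$[-a,a]$ one thus has
\begin{equation}\label{twosides}
QW(f)=\sum_\gamma\widehat f(\gamma)\overline{\widehat f(\bar\gamma)}
=\frac1{2\pi}\int|\widehat f|^2\,\Omega\,dt
+2\Re\Big(\widehat f(\tfrac i2)\overline{\widehat f(-\tfrac i2)}\Big)
-\langle\Pi_\lambda f\mid f\rangle,
\end{equation}
where $\Pi_\lambda$ is the bounded selfadjoint operator in $L^2([-a,a])$ given
by
\[
(\Pi_\lambda f)(x):=\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}
\big(f(x+\log m)+f(x-\log m)\big),\qquad|x|\le a .
\]
The right hand side of \eqref{twosides} defines the closed lower bounded form
$QW_\lambda$ on $L^2([-a,a])$, with values in $(-\infty,+\infty]$
\cite{CC23,CCM25}. The square of its form norm is equivalent to
$\int|\widehat f(t)|^2\log(2+|t|)dt$. By dilation and mollification,
$C_c^\infty(-a,a)$ is therefore a core (see also \cite{Su}).

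\subsection{Classical estimates}
The function $\Omega$ is even and increasing on $[0,\infty)$. One has
$\Omega(0)>-6$ and, by Stirling's formula,
\begin{equation}\label{stirling}
|\Omega(t)-\ell(t)|\le1/t\qquad(t\ge10).
\end{equation}
Let $N(t)$ be the number of $\gamma\in Z$ with $0<\Re\gamma\le t$. Rosser
\cite{Ro} bounds the error in the Riemann--von Mangoldt formula by
$0.137\log t+0.443\log\log t+1.588$. Hence for $t\ge10^4$, using partial
summation for the second inequality,
\begin{equation}\label{count}
\Big|N(t)-\frac t{2\pi}\log\frac t{2\pi e}-\frac78\Big|\le\log t,\qquad
\sum_{|\Re\gamma|>t}(\Re\gamma)^{-2}\le\frac{\log t}t .
\end{equation}
Let $\psi(x):=\sum_{m\le x}\Lambda(m)$ and
$\psi_1(x):=\sum_{m\le x}\Lambda(m)/m$. One has
\begin{equation}\label{cheb}
\psi(x)\le1.03883\,x\quad(x>0),\qquad\psi_1(x)\le\log x-0.28\quad(x\ge2),
\end{equation}
and in particular $\psi_1(x)\le\log x$ for $x\ge1$. The first inequality is
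\cite[Theorem 12]{RS}. Adding the higher prime powers to \cite[(3.23)]{RS}
gives $\psi_1(x)<\log x-0.577+1/\log x$ for $x\ge32$, which implies the second
one in this range. On $[2,32]$ the maximum of $\psi_1(x)-\log x$ is
$-0.346\ldots$, at $x=2$.

Finally we shall use the mean value theorem of Montgomery and Vaughan
\cite[Corollary 2]{MV}. If the $\omega_j$ are distinct real numbers,
$\delta_j:=\min_{i\ne j}|\omega_i-\omega_j|$, and $I$ is an interval, then
\begin{equation}\label{mv}
\int_I\Big|\sum c_je^{i\omega_jt}\Big|^2dt
\le\sum|c_j|^2\big(|I|+3\pi\delta_j^{-1}\big).
\end{equation}

\subsection{The norm of the operator of the primes}

\begin{prop}\label{schur}
\begin{enumerate}
\item[(i)] For $\lambda\ge2$ one has
$\|\Pi_\lambda\|\le1.03883\lambda+\frac{2\lambda}{\lambda+1}(\log\lambda-0.14)$.
\item[(ii)] One has $\|\Pi_\lambda\|\sim\lambda$ as $\lambda\to\infty$.
\item[(iii)] Let $\lambda\ge20$, $\alpha:=4/\lambda^2$ and
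$\lambda':=\lambda e^\alpha$. Then
$\|\Pi_{\lambda'}\|\le1.039\lambda+2\log\lambda-0.26$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ We apply Schur's test with the weight $w(x):=e^{x/2}+e^{-x/2}$ on
$[-a,a]$. The inequality
$2|f(x)f(y)|\le|f(x)|^2w(y)/w(x)+|f(y)|^2w(x)/w(y)$ gives
$\|\Pi_\lambda\|\le\sup(\Pi_\lambda w)/w$. By symmetry we may take
$u=e^x\in[1,\lambda]$, and a direct computation gives
\begin{equation}\label{ratio}
\frac{\Pi_\lambda w}{w}(x)=
\frac{u\,\psi(\lambda/u)+\psi(\lambda u)+u\,\psi_1(\lambda u)+\psi_1(\lambda/u)}{u+1}.
\end{equation}
By \eqref{cheb} this is at most
\[
1.03883\lambda+\log\lambda-0.14+\frac{u-1}{u+1}(\log u-0.14),
\]
and the last term is largest for $u=\lambda$.

$(ii)$ By the prime number theorem, for each $\eta>0$ one has
$|\psi(x)-x|\le\eta x+O_\eta(1)$. Hence \eqref{ratio} is $(1+o(1))\lambda$
uniformly in $u$. This gives the upper bound, and the lower bound follows by
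considering $\langle\Pi_\lambda w\mid w\rangle$.

$(iii)$ One has $\lambda'\le\lambda+4.03/\lambda$, $2\alpha\le0.4/\lambda$ and
$2\log\lambda'/(\lambda'+1)\ge5.6/\lambda$. Thus $(i)$ gives
\[
\|\Pi_{\lambda'}\|\le1.03883\lambda+2\log\lambda
+\frac{4.2+0.4-5.6}\lambda-0.28\cdot\frac{20}{21}. \qedhere
\]
\end{proof}

\begin{defn}\label{defT}
For $\lambda\ge20$ we let
$T_\lambda:=\max\big(9\exp\|\Pi_{\lambda'}\|,\ 150\lambda^7\log^2\lambda\big)$.
\end{defn}

One has $9e^{-0.26}<7$. The inequality
$150\lambda^5\log^2\lambda\le7e^{1.039\lambda}$ holds for $\lambda=20$, and
hence for all $\lambda\ge20$. Therefore, by Proposition~\ref{schur},
\begin{equation}\label{sizeT}
10^3\lambda^7\le T_\lambda\le7\lambda^2e^{1.039\lambda}\le e^{1.5\lambda},
\qquad\log T_\lambda\sim\lambda .
\end{equation}

\section{Sampling at the zeros of zeta}\label{secsampling}

\subsection{Notation}\label{notation3}
In this section and the next we fix $\lambda\ge20$, put $T:=T_\lambda$, and
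assume $\RH(T)$. We let
\[
X:=\lambda^5,\qquad b:=\log X=5a,\qquad d:=\frac1{4b},\qquad
T_0:=0.7\,T,\quad T_1:=0.84\,T,\quad T_2:=0.86\,T.
\]
Thus $X\ge3.2\cdot10^6$, $a\ge2.9957$ and $b\ge14.978$.

\subsection{Separated zeros}
The Weil form only sees the value of $\widehat f$ at a zero, whatever its
multiplicity. We therefore need many zeros which are distinct and separated.
The density to be exceeded is the Nyquist rate $a/\pi=0.318\ldots a$.

\begin{prop}\label{separated}
Let $I=[t_1,t_1+X]\subset[X,T_2]$. Then $I':=[t_1+1,t_1+X-1]$ contains at least
$0.415\,aX$ points of $Z$ whose mutual distances are at least $d$.
\end{prop}

\begin{proof}
We use the Fej\'er kernel
\[
k(z):=\frac1{2\pi}\int_{-b}^b\Big(1-\frac{|x|}b\Big)e^{izx}dx
=\frac{2\sin^2(bz/2)}{\pi bz^2}.
\]
It is non-negative on $\R$ with integral $1$, and $k(s)\le1/(20s^2)$ for real
$s$. For $|\Im z|\le\frac12$ one has $2\pi|k(z)|\le\sqrt X/|z|^2$. For $t\in I$
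we let
\[
\nu(t):=2\pi\sum_{|\Re\gamma|\le T}k(\gamma-t),\qquad
D(t):=2\sum_{2\le m\le X}c_m\cos(t\log m),\qquad
c_m:=\frac{\Lambda(m)}{\sqrt m}\Big(1-\frac{\log m}b\Big).
\]
By $\RH(T)$ all the terms of $\nu(t)$ are non-negative. We compare an upper
and a lower bound for $\int_I\nu^2$.

\emph{Step 1. One has $|\nu-\ell+D|\le10^{-4}$ on $I$.} We apply
\eqref{explicit} with $\widehat h(z)=2\pi k(z-t)$. The primes give $-D(t)$ and
the poles give at most $2X^{-3/2}$. If $|\Re\gamma|>T$ then
$|\gamma-t|\ge|\Re\gamma|/10$. By \eqref{count} and \eqref{sizeT} these zeros
give at most $100\sqrt X\log T/T\le10^{-5}$. The archimedean term is
$\int k(s)\Omega(t+s)ds$. By \eqref{stirling}, $|\Omega(t+s)-\ell(t)|$ is at
most $2(|s|+1)/t$ for $|s|\le t/2$, and at most $3\log|s|$ for $|s|>t/2$. So
this term differs from $\ell(t)$ by at most $2t^{-1}\log t\le10^{-5}$.

\emph{Step 2. The upper bound.} Let $L$ be the mean value of $\ell$ on $I$. It
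is at least the mean value on $[X,2X]$, so that
\[
L\ge b-1.452\ge0.903\,b\ge13.5 .
\]
As $\ell$ varies by at most $\log2$ on $I$, one has
$\int_I\ell^2\le XL^2+X(\log2)^2/4\le1.001\,XL^2$. By the second mean value
theorem, $|\int_I\ell(t)\cos(t\log m)dt|\le2(L+1)/\log m$. Hence
\[
2\Big|\int_I\ell D\Big|\le16(L+1)\sqrt X\le0.001\,XL^2 .
\]
The function $q(v):=\max_{v\le y\le1}y(1-y)^2$ is non-increasing on $[0,1]$
and has integral $8/81$. Using $\Lambda(m)\le\log m$, \eqref{cheb} and partial
summation, one obtains
\[
\sum c_m^2\le b\sum_{m\le X}\frac{\Lambda(m)}m\,q\Big(\frac{\log m}b\Big)
\le\frac8{81}b^2,\qquad
\sum m\,c_m^2\le\frac1b\sum_{m\le X}\Lambda(m)\log^2\frac Xm\le\frac{2.08X}b .
\]
Among the frequencies $\pm\log m$, $m\ge2$, the gap around $\pm\log m$ is at
least $2/(3m)$. Thus \eqref{mv} gives
\[
\int_ID^2\le\frac{16}{81}b^2X+9\pi\cdot\frac{2.08X}b
\le0.2151\,b^2X\le0.264\,XL^2 .
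\]
Together with Step 1 this yields
\begin{equation}\label{upper}
\int_I\nu^2\le1.27\,XL^2 .
\end{equation}

\emph{Step 3. The lower bound.} Let $x_1$ be the smallest point of $Z\cap I'$,
and inductively let $x_{j+1}$ be the smallest point of $Z\cap I'$ which is at
least $x_j+d$. We obtain points $x_1,\dots,x_J$ whose mutual distances are at
least $d$. They partition $Z\cap I'$ into the clusters
$C_j:=Z\cap I'\cap[x_j,x_j+d)$. For real $y$ one has
\[
(k*k)(y)=\frac1{2\pi}\int_{-b}^b\Big(1-\frac{|x|}b\Big)^2\cos(xy)\,dx
\ge\frac b{3\pi}\Big(1-\frac{b^2y^2}{20}\Big).
\]
Moreover $\int_{|s|\ge1}k^2\le8/(3\pi^2b^2)$. Hence, for $\gamma,\gamma'$ in
the same cluster,
\[
\int_Ik(\gamma-t)k(\gamma'-t)\,dt
\ge\frac b{3\pi}\Big(1-\frac1{320}-\frac8{\pi b^3}\Big)\ge0.996\,\frac b{3\pi}.
\]
All other terms of $\nu^2$ are non-negative. Counting the $|C_j|$ with
multiplicities, we obtain from \eqref{upper} and \eqref{count}
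\[
0.996\,\frac b{3\pi}\sum|C_j|^2\le1.27\,\frac{XL^2}{4\pi^2},\qquad
\sum|C_j|\ge\frac{XL}{2\pi}-3\log T\ge0.9999\,\frac{XL}{2\pi}.
\]
By the Cauchy--Schwarz inequality,
\[
J\ge\frac{(\sum|C_j|)^2}{\sum|C_j|^2}
\ge\frac{0.9998\cdot0.996}{1.27}\cdot\frac{5aX}{3\pi}\ge0.415\,aX. \qedhere
\]
\end{proof}

\subsection{Interpolation in a strip}

\begin{prop}\label{sampling}
For every $f\in L^2([-a,a])$ one has
\begin{equation}\label{samp}
\frac12\|f\|^2\le e^{26a^2X}\sum_{|\Re\gamma|\le T_2}|\widehat f(\gamma)|^2
+\frac1{2\pi}\int_{|t|\ge T_1}|\widehat f(t)|^2dt .
\end{equation}
\end{prop}

\begin{proof}
We call \emph{cells} the intervals $[jX,(j+1)X]$, $j\in\mathbb Z$. Let
$M:=\lceil0.41aX\rceil+1\le0.4101aX$. Using Proposition~\ref{separated} and the
symmetry of $Z$, we choose exactly $M$ points of $Z$ in each cell contained in
$[-T_2,T_2]$, except for the two cells which contain $0$. We obtain a finite
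set $\cN\subset Z\cap[-T_2,T_2]$, with at most $aT$ elements, whose mutual
distances are at least $d$. Let $Y:=36X$ and
\[
B(z):=\prod_{y\in\cN}\tanh\frac{\pi(z-y)}{4Y},\qquad
G(s):=\log\coth\frac{\pi|s|}{4Y}.
\]
The function $B$ is holomorphic in the strip $|\Im z|\le Y$ and has modulus
$1$ on its boundary. Its zeros there are simple and form the set $\cN$. For
$x\in\cN$ we let $B_x$ be the product with the factor $y=x$ omitted. For real
$t$ one has $-\log|B_x(t)|=\sum_{y\ne x}G(t-y)$. The function $G$ is positive
and decreases with $|s|$.

\emph{Step 1. For $t\in[-T_1,T_1]$ and $x\in\cN$ one has
$|B(t)|\le|B_x(t)|\le e^{-37aX}$.} A cell containing $t$ lies entirely within
distance $X$ of $t$. For each $i=2,\dots,360$, two further cells lie entirely
within distance $iX$ of $t$. All these cells are contained in $[-T_2,T_2]$ by
\eqref{sizeT}, and all but at most two of them contain at least $M-1$ points
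of $\cN\setminus\{x\}$. Hence
\[
-\log|B_x(t)|\ge2(M-1)\sum_{i=3}^{360}G(iX)
\ge0.82\,aX\cdot\frac{144}\pi\int_{\pi/48}^{5\pi/2}\log\coth v\,dv .
\]
One has $\int_0^\infty\log\coth v\,dv=\pi^2/8$. Since
$\coth v\le(1+v^2/3)/v$, the integral over $[0,\pi/48]$ is less than $0.244$.
The integral over $[5\pi/2,\infty)$ is less than $10^{-6}$. The right hand side
is therefore at least $0.82\cdot45.3\,aX>37aX$.

\emph{Step 2. For $t,x$ as above one has $|B_x(t)/B_x(x)|\le e^{12.6a^2X}$.}
The cell containing $x$ and its two neighbours contain at most $3M$ points of
$\cN$. Since $\coth v\le1+1/v$, one has $G(d)\le\log(184\,bX)\le1.53\,b$. The
other cells come in pairs, at distance at least $iX$ from $x$ for
$i=1,2,\dots$, and $2\sum_{i\ge1}G(iX)\le\pi Y/X=36\pi$. Hence
\[
-\log|B_x(x)|\le M(4.59\,b+36\pi)\le aX(9.42\,a+46.4).
\]
One concludes by Step 1, since $46.4-37\le3.14\,a$.

\emph{Step 3.} Let $F:=\widehat f$ and $t\in[-T_1,T_1]\setminus\cN$. We
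integrate
\[
\frac1{2\pi i}\,\frac{F(z)}{B(z)}\,\frac{\pi/2Y}{\sinh(\pi(z-t)/2Y)}
\]
over the boundary of the strip $|\Im z|\le Y$. The integrand decays
exponentially at both ends, and its poles in the strip are $t$ and the points
of $\cN$. Denoting the integral by $R(t)$, the residue theorem gives
\[
F(t)=\sum_{x\in\cN}F(x)\,\frac{B_x(t)}{B_x(x)}\,
\frac1{\cosh^2(\pi(t-x)/4Y)}+B(t)R(t).
\]
On the boundary $|\sinh(\pi(z-t)/2Y)|=\cosh(\pi(\Re z-t)/2Y)$. Thus, by
\eqref{pw},
\[
|R(t)|\le\sup_{|\Im z|=Y}|F(z)|\le\sqrt{2a}\,e^{36aX}\|f\|.
\]
Steps 1 and 2 and the Cauchy--Schwarz inequality now give
\[
|F(t)|^2\le2aT\,e^{25.2a^2X}\sum_{x\in\cN}|F(x)|^2+4a\,e^{-2aX}\|f\|^2 .
\]
We integrate over $[-T_1,T_1]$ and use $T\le e^{1.5\lambda}$ to get
\[
\frac1{2\pi}\int_{|t|\le T_1}|F|^2dt
\le e^{26a^2X}\sum_{x\in\cN}|F(x)|^2+\frac12\|f\|^2 .
\]
Plancherel's formula then gives \eqref{samp}.
\end{proof}

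\section{Weil positivity}\label{secmain}

\subsection{A band-limited cutoff}
We keep the notation of \S\ref{notation3} and recall that
$\alpha=4/\lambda^2$. We let
\[
r:=2\lceil15a^2X\rceil,\qquad\kappa:=Te^{-r}\le e^{1.5\lambda-30a^2X}.
\]

\begin{lem}\label{cutoff}
There is a continuous function supported in $[-\alpha,\alpha]$ whose Fourier
transform $\chi$ has the following properties.
\begin{enumerate}
\item[(i)] On $\R$ one has $0\le\chi\le1$. Moreover $\chi(t)\ge\frac15$ for
$|t|\le T_2$, and $1-\chi(t)\ge\frac14$ for $|t|\ge T_1$.
\item[(ii)] For $|\Im z|\le\frac12$ and $|\Re z|\le T_0$ one has
$|1-\chi(z)|\le\kappa$.
\item[(iii)] For $|\Im z|\le\frac12$ and $|\Re z|\ge T$ one has
$|\chi(z)|\le\kappa\,T^2(\Re z)^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let
\[
K(z):=c\Big(\frac{\sin(\alpha z/r)}{\alpha z/r}\Big)^r,
\]
with $c$ such that $\int_\R K=1$. This function is even and non-negative on
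$\R$. It is the Fourier transform of a continuous function supported in
$[-\alpha,\alpha]$, and its integral on every horizontal line is $1$. Since
$K\ge c/2$ on $[-1,1]$, one has $c\le1$.

Let $H:=0.14\,T$. By Definition~\ref{defT}, $\alpha H\ge84a^2X\ge e\cdot r$.
Hence $|K(s+iy)|\le2e^{-r}(H/|s|)^r$ for $|y|\le\frac12$ and $|s|\ge H$. It
follows that
\begin{equation}\label{tail}
\int_{|s|\ge R}|K(s+iy)|\,ds\le\kappa\,(H/R)^2
\qquad(R\ge H,\ |y|\le\tfrac12).
\end{equation}
We put $\chi_0:=\frac12(1_{[-T_1,T_1]}+1_{[-T_2,T_2]})$ and
$\chi(z):=\int\chi_0(s)K(z-s)ds$. The condition on the support holds, and
$1-\chi(z)=\int(1-\chi_0(s))K(z-s)ds$.

$(i)$ The first assertion is clear. For $|t|\le T_2$ one has
$\chi(t)\ge\frac12\int_0^{T_2}K\ge\frac12(\frac12-\kappa)$. For $|t|\ge T_1$
one has $1-\chi(t)\ge\frac12\int_0^\infty K=\frac14$.

$(ii)$ This follows from \eqref{tail} with $R=T_1-T_0=H$.

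$(iii)$ This follows from \eqref{tail} with $R=0.14|\Re z|\le|\Re z|-T_2$.
\end{proof}

\subsection{The infrared and ultraviolet parts}

\begin{thm}\label{main}
Let $\lambda\ge20$ and assume $\RH(T_\lambda)$. Then for every
$f\in L^2([-a,a])$,
\[
QW_\lambda(f)\ge\exp\big(-27\lambda^5\log^2\lambda\big)\|f\|^2,\qquad
6\,QW_\lambda(f)\ge\sum_{|\Re\gamma|\le0.86\,T_\lambda}|\widehat f(\gamma)|^2 .
\]
\end{thm}

\begin{proof}
Since $C_c^\infty(-a,a)$ is a core, we may take $f$ in this space, with
$\|f\|=1$. Let $F:=\widehat f$. By Lemma~\ref{cutoff}, $(1-\chi)F$ is the
Fourier transform of a smooth function $g$ supported in
$[-a-\alpha,a+\alpha]$, and $a+\alpha=\log\lambda'$. As
$\overline{\chi(\bar z)}=\chi(z)$, the first equality in \eqref{twosides} gives
the exact decomposition
\begin{equation}\label{split}
QW(f)=\sum_\gamma\chi(\gamma)\big(2-\chi(\gamma)\big)
F(\gamma)\overline{F(\bar\gamma)}+QW(g).
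\end{equation}

We first bound the sum. The zeros with $|\Re\gamma|\le T$ are real. Their terms
are non-negative, and are at least $\frac15|F(\gamma)|^2$ when
$|\gamma|\le T_2$. By Lemma~\ref{cutoff}\,$(iii)$, \eqref{pw} and
\eqref{count}, the remaining zeros contribute at most $3\lambda\kappa T\log T$
in absolute value.

For $QW(g)$ we use the second equality in \eqref{twosides}. With
Lemma~\ref{cutoff}\,$(ii)$ and \eqref{pw} for the poles, it gives
\[
QW(g)\ge\frac1{2\pi}\int(1-\chi)^2|F|^2
\big(\Omega-\|\Pi_{\lambda'}\|\big)\,dt-2\lambda\kappa^2 .
\]
One has $\|\Pi_{\lambda'}\|\le\log(T/9)$ and $0.7\cdot9>1.002\cdot2\pi$. Thus
\eqref{stirling} shows that $\Omega(t)-\|\Pi_{\lambda'}\|$ is positive for
$|t|\ge T_0$, and is at least $\log1.2>\frac16$ for $|t|\ge T_1$. For
$|t|\le T_0$ it is at least $-6-\log T$, and there $(1-\chi)^2\le\kappa^2$.
Hence, by Lemma~\ref{cutoff}\,$(i)$,
\[
QW(g)\ge\frac1{96}\cdot\frac1{2\pi}\int_{|t|\ge T_1}|F|^2dt
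-(2\lambda+6+\log T)\kappa^2 .
\]
By \eqref{sizeT} the error terms add up to at most
$e^{4\lambda-r}\le e^{-29a^2X}$. We have proved that
\begin{equation}\label{key}
QW(f)\ge\frac15\sum_{|\Re\gamma|\le T_2}|F(\gamma)|^2
+\frac1{96}\cdot\frac1{2\pi}\int_{|t|\ge T_1}|F|^2dt-e^{-29a^2X}.
\end{equation}
Proposition~\ref{sampling} now gives
\[
QW(f)\ge\tfrac1{10}e^{-26a^2X}-e^{-29a^2X}\ge e^{-27a^2X},
\]
which is the first assertion. In particular $5e^{-29a^2X}\le QW(f)$, and the
second assertion follows from \eqref{key}.
\end{proof}

\subsection{The primes below 400}

\begin{cor}\label{cor400}
Let $\lambda\le20$. For every $f\in L^2([-a,a])$ one has, unconditionally,
\[
QW_\lambda(f)\ge e^{-8\cdot10^8}\|f\|^2,\qquad
6\,QW_\lambda(f)\ge\sum_{|\Re\gamma|\le10^{12}}|\widehat f(\gamma)|^2 .
\]
\end{cor}

\begin{proof}
The form $QW_\lambda$ is a restriction of $QW_{20}$. By \eqref{sizeT},
\[
1.28\cdot10^{12}\le T_{20}\le2800\,e^{20.78}<2.97\cdot10^{12}.
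\]
Platt and Trudgian \cite[Theorem 1]{PT} proved
$\RH(3\,000\,175\,332\,800)$, so Theorem~\ref{main} applies. Finally
$27\cdot20^5\log^220<7.8\cdot10^8$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] Let $\lambda\le20$. Let $f$ be a normalized ground state of
$QW_\lambda$, or of any of its Galerkin truncations, and let $\mu$ be its
energy. Then $\mu>0$, and $|\widehat f(\gamma)|\le\sqrt{6\mu}$ at every zero of
height at most $10^{12}$. Thus the smallness of $\mu$ observed in
\cite{CCM25,ACL} forces $\widehat f$ to be nearly zero at these zeros.
\item[(ii)] Under RH, Theorem~\ref{main} bounds the spectrum of $QW_\lambda$
from below for all $\lambda\ge20$. The exponent $\lambda^5\log^2\lambda$ is far
from the expected $4\pi\lambda^2$. All that the proof needs is that it be small
compared with $\alpha T$.
\end{enumerate}
\end{rem}

\section{From Weil positivity to the zeros}\label{secconverse}

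In this section $n=\lambda^2$ is large, we assume $P(n)$, and we make no other
assumption on the zeros. We let
\[
\xi(s):=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad
\Xi(z):=\xi(\tfrac12+iz).
\]

\subsection{Heights below \texorpdfstring{$2\pi n$}{2 pi n}}
RH is equivalent to the positivity of $\Re\,\xi'/\xi$ to the right of the
critical line (see \cite{La}). We show that $P(n)$ implies this inequality up
to an exponentially small error. As in \cite{CC23}, the test functions are
obtained by truncating functions built from the radical of the Weil form.

\begin{prop}\label{conv1}
Let $0<\tau<1$. There is $c>0$ such that, for $n\ge n_0(\tau)$, every
$t+i\delta\in Z$ with $\delta>0$ and $0<t\le2\pi\tau n$ satisfies
$\delta\le\exp(-cn/\log n)$.
\end{prop}

\begin{proof}
We write $A\lesssim A'$ when $A\le n^CA'$ with $C$ depending only on $\tau$.
Choose $\omega\in(0,\pi/4)$ such that $c_0:=\pi(\sin2\omega-2\tau\omega)>0$,
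and put
\[
\vartheta:=\frac\pi4-\omega,\qquad\eta:=e^{-\pi n\sin2\omega},\qquad
\eta':=e^{-\omega t}.
\]
Then $\eta\le e^{-c_0n}\eta'$. One has $\Xi=\widehat\Phi$, where Riemann's
kernel
\[
\Phi(x)=\sum_{m\ge1}\big(4\pi^2m^4e^{9x/2}-6\pi m^2e^{5x/2}\big)e^{-\pi m^2e^{2x}}
\]
is even and holomorphic for $|\Im x|<\pi/4$ \cite[\S10.1]{Ti}. The function
$\Phi_\vartheta(x):=\Phi(x+i\vartheta)$ has Fourier transform
$U(z):=e^{\vartheta z}\Xi(z)$, and
\[
\Phi_\vartheta(x)\ll e^{9|x|/2}\exp\big(-\pi e^{2|x|}\sin2\omega\big).
\]
For $w=t+iy$, $0<y\le\delta$, we let
\[
f_w(x):=ie^{-iwx}\int_x^\infty\Phi_\vartheta(v)e^{iwv}dv\quad(x>0),\qquad
f_w(x):=-ie^{-iwx}\int_{-\infty}^x\Phi_\vartheta(v)e^{iwv}dv\quad(x<0).
\]
By Fubini's theorem its Fourier transform is $F_w(z)=(U(z)-U(w))/(z-w)$. One
has $f_w'=-iwf_w-i\Phi_\vartheta$ for $x\ne0$. An integration by parts then
shows that the Fourier transform of $f_w1_{\{|x|>a\}}$ is
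$\lesssim\eta/(1+|z|)$ for $|\Im z|\le\frac12$.

By Stirling's formula and the polynomial growth of zeta, $|U(z)|\lesssim\eta'$
for $|z-w|\le2$. Since $U$ vanishes on $Z$, Cauchy's inequality gives
$|F_w(\gamma)|\lesssim\eta'/(1+|\gamma|)$ for all $\gamma\in Z$. Hence
\[
0\le QW(f_w1_{[-a,a]})
=\sum_\gamma F_w(\gamma)\overline{F_w(\bar\gamma)}+O(n^C\eta\eta').
\]
For $w\notin Z$ the Hadamard factorization of $\Xi$ evaluates the sum as
\[
|U(w)|^2\sum_\gamma\frac1{(w-\gamma)(\bar w-\gamma)}
=-\frac{|U(w)|^2}y\,\Im\frac{\Xi'}\Xi(w)
=\frac1{2y}\,\partial_y|U(t+iy)|^2 .
\]
Thus $\partial_y|U(t+iy)|^2\ge-n^C\eta\eta'$ for $0<y\le\delta$. As
$U(t+i\delta)=0$, it follows that $|U(t+iy)|^2\lesssim e^{-c_0n}\eta'^2$ on
$[0,\delta]$. By the functional equation and Stirling's formula,
\[
|\zeta(\tfrac12+y+it)|\lesssim e^{-c_0n/2}\qquad(0\le y\le\delta).
\]
On the other hand, by \cite[Theorem 9.6(B)]{Ti},
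\[
\log|\zeta(s)|=\sum_{|\Im\rho-t|\le1}\log|s-\rho|+O(\log t)
\qquad(-1\le\Re s\le2,\ \Im s=t),
\]
where the sum has $j\ll\log n$ terms. By Chebyshev's theorem, the maximum
modulus of a monic polynomial of degree $j$ on an interval of length $\delta$
is at least $(\delta/4)^j$. Hence $(\delta/4)^j\lesssim e^{-c_0n/2}$, which
gives the result.
\end{proof}

\subsection{Heights below \texorpdfstring{$n^2/5$}{n2/5}}
Positivity bounds the short sums over primes by the archimedean term. This is
the information which Littlewood extracted from RH in order to approximate zeta
by a finite Euler product (see \cite{Go} for this circle of ideas).

\begin{prop}\label{conv2}
Let $0<\varepsilon<\frac12$. For $n\ge n_0(\varepsilon)$ one has
$\zeta(\sigma+it)\ne0$ whenever $\sigma\ge\frac12+\varepsilon$ and
$0<t\le n^2/5$.
\end{prop}

\begin{proof}
By Proposition~\ref{conv1} we may assume $t\ge n$, and also $\sigma<1$. Fix an
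even non-negative $\varphi\in C_c^\infty(-\frac14,\frac14)$ of integral $1$,
and let $\Theta:=\varphi*\varphi$. For $0\le\delta\le2$, $n/2\le v\le n^2$ and
$0\le y\le\log n-1$, the functions
\[
f_1(x):=e^{-(\delta+iv)(x-y/2)}\varphi(x-y/2),\qquad
f_2(x):=e^{(\delta-iv)(x+y/2)}\varphi(x+y/2)
\]
are supported in $[-a,a]$. Since $\frac12<\log2$, no prime contributes to
$QW(f_j)$, and \eqref{explicit} gives $QW(f_j)\ll\log n$. By $P(n)$ and the
Cauchy--Schwarz inequality one then has $W(h)\ll\log n$ for
\[
h(x):=(f_1*f_2^*)(x)=e^{-(\delta+iv)(x-y)}\Theta(x-y).
\]
In \eqref{explicit} for $h$, the archimedean term is $O(\log n)$, the poles
give $O(e^{y/2}/v)=O(1)$, and $h(-\log m)=0$ for $m\ge2$. Combining this with
the trivial bound given by \eqref{cheb}, we get
\begin{equation}\label{shortsum}
\sum_m\Lambda(m)m^{-1/2-\delta-iv}\,\Theta(\log m-y)
\ll e^{-\delta y}\min(e^{y/2},\log n).
\end{equation}

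Let
\[
u(m):=\int_0^{\log n-1}\Theta(\log m-y)\,dy,\qquad
E(s):=\exp\Big(\sum_{m\ge2}\frac{\Lambda(m)}{\log m}\,u(m)\,m^{-s}\Big).
\]
One has $0\le u\le1$, $u(m)=1$ for $2\le m\le n/5$, and $u(m)=0$ for $m>n$. So
$E$ is entire, and its Dirichlet coefficients lie in $[0,1]$ and are equal to
$1$ up to $n/5$. We integrate \eqref{shortsum} in $y$, using
\[
\min(e^{y/2},\log n)\le e^{\varepsilon y/8}(\log n)^{1-\varepsilon/4}.
\]
This gives $E'/E\ll_\varepsilon(\log n)^{1-\varepsilon/4}$ at the points
$\frac12+\delta+iv$ with $\varepsilon/4\le\delta\le2$. As $\log E$ is bounded
for $\Re s\ge\frac52$, it follows that
\begin{equation}\label{Ebound}
|E(s)|^{\pm1}\le n^{o(1)}\qquad
\big(\Re s\ge\tfrac12+\tfrac\varepsilon4,\ \ \tfrac n2\le\Im s\le n^2\big).
\end{equation}

Let $x:=\lfloor\sqrt{t/2\pi}\rfloor+\frac12$, so that $\sqrt n\ll x\le n/5$.
For $s'=\sigma'+it$ with $0<\sigma'<1$, and $c':=1-\sigma'+1/\log x$, Perron's
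formula \cite[Lemma 3.12]{Ti} gives
\[
\sum_{m\le x}m^{-s'}=\frac1{2\pi i}\int_{c'-it/2}^{c'+it/2}
E(s'+w)\,\frac{x^w}w\,dw+O\Big(\frac{x^{1-\sigma'}\log x}t\Big).
\]
We move the contour to $\Re(s'+w)=\frac12+\frac\varepsilon4$ and use
\eqref{Ebound}. For $\sigma'=\sigma$ we cross the pole $w=0$, and for
$\sigma'=1-\sigma$ we do not. With $s=\sigma+it$ we obtain, after a complex
conjugation in the second case,
\[
\sum_{m\le x}m^{-s}=E(s)+O\big(x^{1/2-\sigma+\varepsilon/4}n^{o(1)}\big),\qquad
\sum_{m\le x}m^{s-1}\ll x^{\sigma-1/2+\varepsilon/4}n^{o(1)}.
\]
By the approximate functional equation \cite[Chapter IV]{Ti}, $\zeta(s)$ is the
first sum, plus the second sum multiplied by a factor $O(x^{1-2\sigma})$, plus
$O(x^{-\sigma}\log t)$. Therefore
\[
\zeta(s)=E(s)+O\big(x^{-3\varepsilon/4}n^{o(1)}\big),
\]
and this is non-zero by \eqref{Ebound}.
\end{proof}

\subsection{Isolated zeros at exponential height}

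\begin{prop}\label{conv3}
Let $\varepsilon>0$. There is $c>0$ such that the following holds for
$n\ge n_0(\varepsilon)$. If $t+i\delta\in Z$ with $t>0$ and
$\delta\ge\varepsilon$, and if $t\pm i\delta$ are the only non-real points of
$Z$ with $|\Re\gamma-t|\le\lambda$, then $t\ge\exp(cn^\delta)$.
\end{prop}

\begin{proof}
Let $f(x):=\sinh(\delta x)e^{-itx}$ on $[-a,a]$. With constants depending only
on $\varepsilon$, one has
\[
\|f\|^2\gg n^\delta,\qquad\widehat f(t\pm i\delta)=\mp\|f\|^2,\qquad
\widehat f(z)\ll\frac{n^{\delta/2}\lambda^{|\Im z|}}{1+|\Re z-t|}
\quad(|\Im z|\le\tfrac12).
\]
In the sum over the zeros in \eqref{twosides}, the pair $t\pm i\delta$
contributes at most $-2\|f\|^4$. Since $N(v+1)-N(v)\ll\log(v+2)$, the real
zeros contribute $O(n^\delta\log t)$. The other non-real zeros contribute
\[
\ll n^\delta\lambda\sum_{|\Re\gamma-t|>\lambda}(\Re\gamma-t)^{-2}
\ll n^\delta\log(t+\lambda).
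\]
Thus $QW(f)\ge0$ implies $n^\delta\ll\log(t+\lambda)$.
\end{proof}

\begin{rem}
Suppose that the height $T_\lambda$ in Theorem~\ref{main} could be replaced by
$\exp(n^\theta)$ for some $\theta<\frac12$. By Proposition~\ref{conv3}, RH up
to the height $\exp(n^\theta)$ would then exclude isolated zeros with
$\delta>\theta$ up to the much larger height $\exp(cn^\delta)$. The zero-free
half-plane $\Re s>\frac78$ of \cite{OA}, which we have not used, excludes such
zeros only for $\delta>\frac38$.
\end{rem}

\end{document}
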